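# A short proof that the degenerate Heisenberg category categorifies the Heisenberg ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brundan, Savage and Webster computed the Grothendieck ring of the degenerate Heisenberg category for every central charge, proving a conjecture of Khovanov. We give a short proof directly from the defining relations. It uses one explicit representation, on walks between tuples of partitions. It needs no categorical comultiplication, cyclotomic Hecke algebras or pivotal structure, and it does not assume the basis theorem for the category.

## 1. Introduction

Let $\Bbbk$ be a field of characteristic zero and let $k\in\mathbb Z$. We write tensor products by juxtaposition, which binds more tightly than composition $\circ$. An object also denotes its identity morphism.

The *Heisenberg category* $\mathcal H_k$ [B, Definition 1.1] is the strict $\Bbbk$-linear monoidal category generated by objects $E={\uparrow}$ and $F={\downarrow}$ and morphisms
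$$x:E\to E,\qquad s:EE\to EE,\qquad c:\mathbf 1\to FE,\qquad d:EF\to\mathbf 1 .$$
They satisfy
$$s\circ s=1,\qquad sE\circ Es\circ sE=Es\circ sE\circ Es,\qquad s\circ xE=Ex\circ s+1,$$
$$dE\circ Ec=E,\qquad Fd\circ cF=F.$$
Put $t=FEd\circ FsF\circ cEF:EF\to FE$ and $d_r=d\circ x^rF$. For $k\ge0$ one also adjoins the entries of an inverse to
$$\rho=(t,d_0,\dots,d_{k-1})^T:EF\to FE\oplus\mathbf 1^{\oplus k}.$$
For $k<0$ one inverts $(t,c,Fx\circ c,\dots,Fx^{-k-1}\circ c):EF\oplus\mathbf 1^{\oplus(-k)}\to FE$ instead. The presentation in [BSW, Definition 5.1] defines the same category, by [B, Theorem 1.2].

Let $\mathcal K$ be the additive Karoubi envelope of $\mathcal H_k$. The symmetric group $\mathfrak S_n$ acts on $E^n$. For $\lambda\vdash n$, a Young idempotent $e_\lambda$ cuts out an object $S^+_\lambda$ of $\mathcal K$. Its dual $S^-_\lambda$ is a summand of $F^n$.

Let $\mathcal U_k$ be the $\mathbb Q$-algebra with generators $p_n^\pm$ $(n\ge1)$ and relations
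$$[p_m^+,p_n^+]=[p_m^-,p_n^-]=0,\qquad [p_m^+,p_n^-]=\delta_{m,n}\,nk.$$
A symmetric function $f$ gives elements $f^\pm\in\mathcal U_k$, by substituting $p_n^\pm$ for the power sums. The *Heisenberg ring* $\mathrm{Heis}_k$ is the subring generated by the Schur functions $s_\lambda^\pm$. This is the integral Heisenberg double of [BSW].

**Theorem** ([BSW, Theorem 1.1]). *There is a ring isomorphism $\mathrm{Heis}_k\to K_0(\mathcal K)$ with $s_\lambda^\pm\mapsto[S_\lambda^\pm]$ for all $\lambda$. Moreover, $[X]=0$ implies $X=0$ for $X\in\mathcal K$.*

### Previous work

Khovanov [K], for $k=-1$, and Mackaay and Savage [MS], for $k<0$, constructed this homomorphism, proved it injective, and conjectured that it is surjective. They work with a specialization of $\mathcal H_k$, which we treat in Section 7. The preprint [W] announces a proof in Khovanov's case, although [B] later lists that case as open.

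The only proof of the full theorem that I know is in [BSW]. The later Frobenius generalization [BSW2, §10] refers back to it for the semisimple case. That proof has four parts:

1. It constructs a comultiplication functor from $\mathcal H_{l+m}$ to a localized product of $\mathcal H_l$ and $\mathcal H_m$, by long diagrammatic calculations.
2. It proves a basis theorem for morphism spaces, using this functor, actions on cyclotomic Hecke algebras, and the relations derived in [B].
3. It proves a split exact sequence for $K_0$ of a ring with an idempotent, and combines it with a theorem of Quillen.
4. It determines the ring structure by computing the comultiplication of symmetrizers, which requires a delicate identity of rational functions.

### What is new

The theorem is known; the contribution is a simpler proof.

- One explicit representation (Section 4) replaces parts 1 and 4 and the independence half of part 2. In it $s$ is Young's seminormal matrix, and $\rho$ is invertible because a Cauchy–Vandermonde matrix is.
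- A sorting argument (Section 3) derives the spanning statement we need from the definition.
- The same representation proves independence in $K_0$ and detects nonzero objects. Part 3 therefore reduces to finding generators of $K_0$, which takes two short standard arguments (Section 5).

I do not reprove the other results of [BSW], such as the existence of the comultiplication.

Several ideas are borrowed. Filtering by word length is Khovanov's strategy [K, §5]. Testing on generic tensor products of Fock spaces and their duals comes from [BSW]. The identities in Lemma 1 are versions of relations in [B], as is the method of checking them after composing with $\rho$. For the seminormal form see [OV], and for a level-one relative of formula (12) see [KLM].

The outside inputs are Maschke's theorem, Hilbert's syzygy theorem, the standard basis of the degenerate affine Hecke algebra, the Frobenius characteristic, Pieri's rule, and the elementary symmetry recalled next.

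## 2. Conventions

There is a monoidal isomorphism $\mathcal H_k\cong\mathcal H_{-k}^{\rm op}$ that exchanges $E$ with $F$ and $c$ with $d$, and sends $x,s$ to the duals $x^*,-s^*$ [B, Lemma 2.1]. It sends $[S^\pm_\lambda]$ to $[S^\mp_{\lambda^T}]$. This matches the isomorphism $\mathcal U_k\cong\mathcal U_{-k}$ given by $p_n^\pm\mapsto(-1)^{n-1}p_n^\mp$. **We therefore assume $k\ge0$.**

Adjunction gives a bijection
$$\operatorname{Hom}(X,FY)\to\operatorname{Hom}(EX,Y),\qquad f\mapsto dY\circ Ef,$$
which we call *bending*. Let $d^{(n)}:E^nF^n\to\mathbf 1$ consist of $n$ nested copies of $d$. The dual of $f\in\operatorname{End}(E^n)$ is the unique $f^*\in\operatorname{End}(F^n)$ with $d^{(n)}\circ E^nf^*=d^{(n)}\circ fF^n$. Thus $S^-_\lambda=(F^n,e_\lambda^*)$ and $x^*=Fd\circ FxF\circ cF$.

The degenerate affine Hecke algebra $H_n$ is $\Bbbk\mathfrak S_n\otimes\Bbbk[x_1,\dots,x_n]$ as a vector space [Kl, §3.2]. Both factors are subalgebras, $s_ix_i=x_{i+1}s_i+1$, and $s_i$ commutes with $x_j$ for $j\ne i,i+1$. Juxtaposition of these subscripted generators means multiplication in $H_n$. The algebra acts on $E^n$, with letters numbered from left to right. By induction on $r$,
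$$x_n^rs_n=s_nx_{n+1}^r+\sum_{i+j=r-1}x_{n+1}^jx_n^i. \tag{H1}$$
Since $\mathfrak S_{n+1}=\mathfrak S_n\cup\mathfrak S_ns_n\mathfrak S_n$, it follows that
$$H_{n+1}=\sum_{r\ge0}H_nx_{n+1}^r+H_ns_nH_n, \tag{H2}$$
where the last term is absent if $n=0$.

Put $\epsilon=\delta_{k,0}$. Since $\rho$ is invertible, there is a unique $\psi:\mathbf 1\to EF$ with
$$t\circ\psi=\epsilon c,\qquad d_r\circ\psi=-\delta_{r,k-1}\quad(0\le r<k).$$
For $r\geq 0$ put $\psi_r=x^rF\circ\psi$ and $z_r=d_r\circ\psi$. The *bubbles* $z_r$ lie in the commutative algebra $\operatorname{End}(\mathbf 1)$. Let $Z$ be the polynomial ring on symbols $z_k,z_{k+1},\dots$, and define
$$D_{a,b}=Z\otimes H_a\otimes H_b^{\rm op}\longrightarrow\operatorname{End}(E^aF^b),\qquad z\otimes g\otimes h\mapsto z\otimes g\otimes h^*.$$
Write $\bar D_{a,b}$ for the image of this algebra homomorphism. Sections 3 and 4 show that it is an isomorphism modulo morphisms that factor through shorter words.

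## 3. Sorting

**Lemma 1.** *The following identities hold.*
$$
\begin{aligned}
dE\circ Et&=Ed\circ sF, &&(1)\\
Fd\circ tF&=dF\circ Es^*, &&(2)\\
Fs\circ tE\circ Et&=tE\circ Et\circ sF, &&(3)\\
s^*E\circ Ft\circ tF&=Ft\circ tF\circ Es^*, &&(4)\\
Fx\circ t&=t\circ(xF+\psi_k\circ d), &&(5)\\
\psi E&=Et\circ sF\circ E\psi, &&(6)\\
F\psi&=tF\circ Es^*\circ\psi F, &&(7)\\
\psi\circ d&=EdF\circ(s\otimes s^*)\circ E\psi F. &&(8)
\end{aligned}
$$
*Moreover, $E^az_r\in\bar D_{a,0}$ for all $a,r$, and $Ez_k=z_kE$.*

*Proof.* By its definition, $t$ bends to $Ed\circ sF$. This is (1). Using (1), bend (2)–(4) until no $F$ remains in the target. Both sides of (2) become $d^{(2)}\circ sFF$. The sides of (3) become $EEd\circ\sigma F$, and those of (4) become $Ed^{(2)}\circ\sigma FF$. In each case $\sigma=s_1s_2s_1$ on the left and $\sigma=s_2s_1s_2$ on the right. This proves (2)–(4). Also $tE\circ Ec=Fs\circ cE$, since both sides bend to $s$.

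The morphism $Fx\circ t-t\circ xF$ bends to $Ed\circ(x_1s_1-s_1x_2)F=Ed$, so it equals $c\circ d$. Iterating gives
$$t\circ\psi_r=\epsilon\,Fx^r\circ c-\sum_{i+j=r-1}Fx^i\circ c\circ z_j. \tag{9}$$
In particular, $t\circ\psi_r=0$ for $r<k$, and $t\circ\psi_k=c$. This proves (5).

Put $\kappa_r=Ed\circ sF\circ E\psi_r$. By (1) and (9),
$$\kappa_r=\epsilon x^r-\sum_{i+j=r-1}x^i\circ Ez_j,$$
which is zero for $r<k$. Let $\theta$ be the right side of (6). By (3),
$$tE\circ\theta=\epsilon\,Fs\circ tE\circ Ec=\epsilon\,cE.$$
By (1) and (H1),
$$d_rE\circ\theta=Ed\circ(s_1x_1^rs_1)F\circ E\psi=Ez_r+\sum_{i+j=r-1}\kappa_j\circ x^i. \tag{10}$$
For $r<k$ this is $-\delta_{r,k-1}E$. Hence $\rho E\circ\theta=\rho E\circ\psi E$, which proves (6).

The left side of (10) is now known to be $z_rE$ for every $r$. So $Ez_k=z_kE$, and induction on $r$ gives $Ez_r\in\bar D_{1,0}$. Induction on $a$ gives $E^az_r\in\bar D_{a,0}$.

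By (2) and then (6), the right side of (8) is
$$EFd\circ EtF\circ sFF\circ E\psi F=EFd\circ\psi EF=\psi\circ d.$$
Finally, by (1), the two sides of (7) bend to the two sides of (8). ∎

**Proposition 2.** *$\operatorname{End}(E^aF^b)$ is spanned by $\bar D_{a,b}$ and by morphisms that factor through shorter words.*

*Proof.* An *inversion* of a word is a pair consisting of an $F$ and an $E$ somewhere to its right. A word without inversions is *sorted*. Call a morphism *elementary* if it is $UgV$, with $U,V$ words and $g\in\{x,s,s^*,d,\psi\}$. Let $\mathcal S$ be the linear subcategory on the sorted words generated by the elementary morphisms between sorted words.

*Step 1: $\mathcal S$ is full.* For a word $X$, let $\pi_X:E^aF^b\to X$ be a composite of morphisms $UtV$ starting at a sorted word. It is independent of choices, by induction on inversions: distinct subwords $FE$ are disjoint, so the moves that create them commute.

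Say that $f:X\to Y$ *lifts* if $f\circ\pi_X=\pi_Y\circ\tilde f$ for some $\tilde f$ in $\mathcal S$. This property is preserved by composition and linear combinations. Each $UtV$ lifts, and $f$ lifts whenever $f\circ UtV$ does. It suffices to show that every morphism lifts.

Let $f=UgV$ be elementary, and let $W$ be the longer of its source and target. We induct on the number of inversions of $W$. If there are none, then $f\in\mathcal S$. Otherwise choose a subword $FE$ of $W$.

- If it lies in $U$ or in $V$, the copy of $t$ that creates it commutes with $g$ by the interchange law.
- If not, then $f$ has one of the local forms $dE$, $Fd$, $Fs$, $s^*E$, $Fx$, $\psi E$, $F\psi$. Apply the corresponding identity (1)–(7).

In both cases $f$, precomposed with at most two copies of $t$, is expressed through copies of $t$ and elementary morphisms with fewer inversions. So $f$ lifts.

It remains to treat $c$ and the entries of $\rho^{-1}=(t',\phi_0,\dots,\phi_{k-1})$, in any position in a word. We have $c=t\circ\psi_k$. For $j<k$,
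$$\psi_j=\rho^{-1}\circ\rho\circ\psi_j=\sum_{i<k}\phi_i\circ z_{i+j}.$$
The matrix $(z_{i+j})_{0\le i,j<k}$ has $-1$ on its antidiagonal and zeros above it, so it is invertible over $Z$. Hence each $\phi_i$ is a linear combination of composites of elementary morphisms. So is $t'\circ t=1-\sum_i\phi_i\circ d_i$. Thus all generators lift in all positions.

*Step 2: reordering in $\mathcal S$.* Each generator of $\mathcal S$ lies in some $\bar D_{a,b}$, or is $\hat d=E^adF^b$, or is $\hat\psi=E^a\psi F^b$. We claim that
$$\hat d\circ\bar D_{a+1,b+1}\circ\hat\psi\ \subseteq\ \bar D_{a,b}+\bar D_{a,b}\circ\hat\psi\circ\hat d\circ\bar D_{a,b}. \tag{11}$$
Here products mean linear spans, and the last term is absent if $ab=0$.

Both $\hat d$ and $\hat\psi$ commute with $D_{a,b}$ acting on the outer letters. By (H2), it suffices to consider $g\otimes h^*$ placed in the middle, where each of $g,h$ is $s$ or a power of $x$. If $h=x^r$, use $d\circ Ex^*=d\circ xF$ and (H2) again to reduce to $h=1$. Four cases remain.

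- $(g,h)=(x^r,1)$ gives $z_r$.
- $(s,1)$ gives $\kappa_0=\epsilon$.
- $(x^r,s)$ gives $Fd\circ(t\circ\psi_r)F$, by (2). By (9) this is a polynomial in $x^*$ and the $z_jF$.
- $(s,s)$ gives $\psi\circ d$, by (8).

Bubbles in the middle belong to $\bar D_{a,b}$ by Lemma 1, so (11) holds.

Applying (11) to a composite reduces the number of pairs in which a $\hat\psi$ is performed before a $\hat d$. So $\operatorname{End}(E^aF^b)$ is spanned by composites in which every $\hat d$ is performed before every $\hat\psi$. Such a composite lies in $\bar D_{a,b}$ or passes through a shorter word. ∎

## 4. A representation on walks

Choose $l,m\ge0$ with $l-m=k$. Choose $u_1,\dots,u_l,v_1,\dots,v_m$ in a field $\mathbb K\supseteq\Bbbk$, no two of which differ by an integer. We call these choices a *model*.

A *state* is a tuple of partitions $(\alpha^1,\dots,\alpha^l;\beta^1,\dots,\beta^m)$. The empty state is $\varnothing$. Draw an arrow $A\to B$ if $B$ is obtained from $A$ by one of the following moves:

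- Add a box to some $\alpha^i$. The arrow has *weight* $u_i+\text{row}-\text{column}$.
- Remove a box from some $\beta^j$. The arrow has weight $v_j+\text{column}-\text{row}$.

We need four facts about this graph.

**(G1)** The arrows into and out of a state have pairwise distinct weights, and there are $k$ more out than in. Indeed, the addable and removable boxes of a partition lie on distinct diagonals, and there is one more addable box than removable.

Thus a directed path from a given state can be named by its sequence of weights.

**(G2)** For a path $(p,q)$, we have $p-q=1$ exactly when the two boxes are adjacent in a row, and $p-q=-1$ exactly when they are adjacent in a column. In these cases no other path has the same endpoints. Otherwise there is exactly one other, namely $(q,p)$.

**(G3)** Three consecutive weights on a path are distinct. Indeed, a skew shape with two boxes on one diagonal contains a $2\times2$ square.

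**(G4)** Two distinct states have a common successor if and only if they have a common predecessor, and each is then unique. Indeed, two distinct moves out of a state can both be made, and two distinct moves into a state can both be undone.

For a word $X=X_1\cdots X_n$, let $X(A,B)$ be the $\mathbb K$-vector space with basis the *walks* $A=A_0,A_1,\dots,A_n=B$, where $A_{i-1}\to A_i$ if $X_i=E$, and $A_{i-1}\leftarrow A_i$ if $X_i=F$. Concatenation gives
$$(XY)(A,C)=\bigoplus_BX(A,B)\otimes Y(B,C).$$
So words form a strict monoidal category $\mathcal W$ in which a morphism $X\to Y$ is any family of linear maps $X(A,B)\to Y(A,B)$.

**Proposition 3.** *The following rules define a monoidal functor $\mathcal H_k\to\mathcal W$.*

- *$x$ multiplies each arrow by its weight.*
- *$c$ sends the empty walk at $A$ to the sum of all walks $A\leftarrow C\to A$.*
- *$d$ sends $A\to C\leftarrow B$ to the empty walk if $A=B$, and to $0$ otherwise.*
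- *$s$ acts by the formula below, in which the second term is omitted if $p-q=\pm1$:*
$$s(p,q)=\frac1{p-q}\,(p,q)+\Bigl(1+\frac1{p-q}\Bigr)(q,p).$$

*Proof.* The adjunction relations and $s_1x_1=x_2s_1+1$ are immediate. Each block of $s$ is either $\pm1$ or a $2\times2$ matrix with trace $0$ and determinant $-1$. Hence $s^2=1$.

For $\sigma=s_1s_2s_1$ and for $\sigma=s_2s_1s_2$, these relations give
$$\sigma x_1=x_3\sigma+1+s_1s_2,\qquad \sigma x_3=x_1\sigma-1-s_2s_1.$$
So $\Delta=s_1s_2s_1-s_2s_1s_2$ satisfies $\Delta x_1=x_3\Delta$ and $\Delta x_3=x_1\Delta$. Therefore $\Delta(p,q,r)$ can involve only the path $(r,q,p)$. By (G3), reaching that path requires a swap at each of the three steps. In either product its coefficient is $0$ if two of $p,q,r$ differ by $1$, and otherwise it is
$$\Bigl(1+\frac1{p-q}\Bigr)\Bigl(1+\frac1{p-r}\Bigr)\Bigl(1+\frac1{q-r}\Bigr).$$
Thus $\Delta=0$.

It remains to invert $\rho$. By the definition of $t$, the coefficient of $A\leftarrow C'\to B$ in $t(A\to C\leftarrow B)$ equals the coefficient of $C'\to B\to C$ in $s(C'\to A\to C)$.

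Suppose $A\ne B$. Then $\mathbf 1(A,B)=0$. By (G4), the spaces $EF(A,B)$ and $FE(A,B)$ are both zero or both one-dimensional. In the second case $t$ is a scalar $1+\frac1{p-q}$, which is nonzero by (G2).

Suppose $A=B$, and let $N$ be the number of arrows into $A$. The columns of $\rho$ are indexed by the $N+k$ outgoing weights $q$. Its rows are
$$\Bigl(\frac1{p-q}\Bigr)_q\quad\text{for each incoming weight }p,\qquad\qquad (q^r)_q\quad\text{for }0\le r<k.$$
A relation among the rows gives a rational function $\sum_p a_p/(p-w)+\sum_{r<k}a'_rw^r$ with $N+k$ distinct zeros. Its numerator has degree less than $N+k$, so the function is zero and the relation is trivial. Hence this square matrix is invertible. ∎

By taking sums and images of idempotents, $X\mapsto X(A,B)$ extends to an additive functor from $\mathcal K$ to finite-dimensional vector spaces. The concatenation formula remains valid. Note also that $f^*$ acts on reversed paths by the transpose of the matrix of $f$.

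We next compute the scalars by which the bubbles act at $\varnothing$. There the outgoing weights are the $u_i$ and the incoming weights are the $v_j$. If $\psi$ has coordinates $\gamma_1,\dots,\gamma_l$, then
$$\Gamma(w):=\sum_{r\ge0}z_rw^{-r-1}=\sum_i\frac{\gamma_i}{w-u_i}.$$
The equations defining $\psi$ say that $\epsilon-\Gamma(w)$ vanishes at every $v_j$ and has leading term $w^{-k}$. So it equals $\prod_j(w-v_j)/\prod_i(w-u_i)$. That is,
$$1-z_kw^{-1}-z_{k+1}w^{-2}-\cdots=\frac{\prod_j(1-v_j/w)}{\prod_i(1-u_i/w)}\qquad\text{at }\varnothing. \tag{12}$$

**Proposition 4.** *For each nonzero $\xi\in D_{a,b}$ there are a model and a state $B$ with $a+b$ boxes such that $\xi$ acts as a nonzero operator on $(E^aF^b)(\varnothing,B)$.*

*Proof.* Let $G=\mathfrak S_a\times\mathfrak S_b^{\rm op}$, and write $\xi=\sum_{\sigma\in G}\sigma f_\sigma$. For some $N\ge a+2$, each $f_\sigma$ is a polynomial in $z_k,\dots,z_{k+N-1}$ and the $a+b$ polynomial generators of $H_a\otimes H_b^{\rm op}$. Take $m=b+N$ and $l=m+k$, and let all $u_i,v_j$ be indeterminates. Let $B$ have one box in each of $\alpha^1,\dots,\alpha^a,\beta^1,\dots,\beta^b$.

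A walk in $(E^aF^b)(\varnothing,B)$ adds the first $a$ of these boxes in any order, and then the other $b$ in any order. So reordering the steps gives a simply transitive action of $G$ on the walks, written $\sigma\cdot P$. The operator of a simple transposition $\tau$ sends each walk $Q$ to a multiple of $Q$ plus a nonzero multiple of $\tau\cdot Q$.

Fix a walk $P$, and choose $\sigma$ of maximal length with $f_\sigma\neq0$. The coefficient of $\sigma\cdot P$ in $\xi P$ is then a nonzero multiple of the eigenvalue of $f_\sigma$ on $P$. This eigenvalue is $f_\sigma$ evaluated at $u_1,\dots,u_a,v_1,\dots,v_b$, in some order, and at the scalars $z_k,\dots,z_{k+N-1}$ of (12).

Put $\mathbb L=\Bbbk(u_1,\dots,u_l,v_1,\dots,v_b)$. By (12), the $N$ elementary symmetric functions of $v_{b+1},\dots,v_{b+N}$ lie in $\mathbb L(z_k,\dots,z_{k+N-1})$. Hence these $N$ scalars $z_r$ are algebraically independent over $\mathbb L$, and the eigenvalue is nonzero. ∎

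## 5. Generators of the Grothendieck group

The next lemma is the elementary part of a theorem of Quillen [Q, Theorem 7]. We include the standard proof.

**Lemma 5.** *The Grothendieck group of finitely generated projective right $D_{a,b}$-modules is spanned by the classes of $(e_\lambda\otimes e_\mu)D_{a,b}$, for $\lambda\vdash a$ and $\mu\vdash b$.*

*Proof.* An idempotent matrix involves only finitely many $z_r$. So we may replace $Z$ by a polynomial ring in finitely many variables. Call the resulting algebra $D$, and filter it by polynomial degree. Then $\operatorname{gr}D=\Bbbk G\ltimes R$, where $G$ is as above and $R$ is a polynomial ring in finitely many variables.

Give a finitely generated projective module $P$ the filtration defined by a finite generating set. By Maschke's theorem, we can choose a graded $G$-stable complement $M_0$ to $(\operatorname{gr}P)R_{>0}$ in $\operatorname{gr}P$ and lift it equivariantly to $P$. This gives a filtered map $M_0\otimes_{\Bbbk G}D\to P$. Its associated graded map is the minimal free cover $M_0\otimes R\to\operatorname{gr}P$.

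Hence the map is onto in each filtered degree. Its kernel, with the induced filtration, has as associated graded module the first syzygy of $\operatorname{gr}P$ over $R$. Repeat the construction with this kernel. By Hilbert's syzygy theorem the process stops.

We obtain a finite resolution of $P$ by modules $M_i\otimes_{\Bbbk G}D$, with each $M_i$ finite-dimensional. It splits because $P$ is projective, and each term is a direct sum of modules $(e_\lambda\otimes e_\mu)D$. ∎

**Proposition 6.** *The classes $[S^+_\lambda S^-_\mu]$ span $K_0(\mathcal K)$. If $X\ne0$, then $[X]\ne0$.*

*Proof.* Let $\mathcal K_n$ consist of the summands of finite sums of words of length at most $n$, with $\mathcal K_{-1}=0$. Let $X\ne0$, and take $n$ minimal with $X\in\mathcal K_n$. Let $I$ be the ideal of morphisms that factor through an object of $\mathcal K_{n-1}$. If a state $B$ has $n$ boxes, then the functor $(-)(\varnothing,B)$ kills $I$, because no walk of length less than $n$ reaches $B$.

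Put $T=\bigoplus_{a+b=n}E^aF^b$ and $D=\prod_{a+b=n}D_{a,b}$. Every generator of $\mathcal H_k$ preserves the number of $E$'s minus the number of $F$'s, so there are no nonzero maps between different words in $T$. By Propositions 2 and 4, the composite
$$D\to\operatorname{End}(T)\to\operatorname{End}(T)/I$$
is an isomorphism.

Modulo $I$, the isomorphism $\rho$ makes every word of length $n$ isomorphic to a sorted word. So, modulo $I$, the object $X$ is the summand of some $T^{\oplus N}$ cut out by an idempotent $e\in\operatorname{Mat}_N(D)$. The same idempotent defines an object $Y=(T^{\oplus N},e)$ of $\mathcal K$, and $X\cong Y$ modulo $I$.

If $e=0$, then $1_X\in I$ and $X\in\mathcal K_{n-1}$, contrary to the choice of $n$. So $e\ne0$. Proposition 4 gives a model and a state $B$ with $n$ boxes such that
$$X(\varnothing,B)\cong Y(\varnothing,B)\ne0.$$
The dimension of this space is additive in $X$. Hence $[X]\ne0$.

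For spanning we use the usual argument on stable isomorphism, which goes back to Heller [H]. Choose $f:X\to Y$ and $g:Y\to X$ that are inverse modulo $I$. Then
$$1_X=g\circ f+g'\circ f'$$
for some $f':X\to L$ and $g':L\to X$ with $L\in\mathcal K_{n-1}$. So $(f,f')^T:X\to Y\oplus L$ is a split monomorphism, and $Y\oplus L\cong X\oplus L'$ for some $L'$.

This monomorphism is invertible modulo $I$. Hence $1_{L'}\in I$, which means $L'\in\mathcal K_{n-1}$. Now $[X]=[Y]+[L]-[L']$. The class $[Y]$ lies in the required span by Lemma 5, and $[L]$ and $[L']$ do by induction on $n$. ∎

## 6. The ring structure

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Q$, with the Schur functions as an orthonormal basis. Write $f^\perp$ for the adjoint of multiplication by $f$. We use these classical facts [M, Chapter I, §§2, 5, 7]:

- $[p_m^\perp,p_n]=n\delta_{m,n}$, and $\sum_n h_nw^n=\exp\sum_{n\ge1} p_nw^n/n$.
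- Pieri's rule: $h_ns_\mu=\sum s_\lambda$, summed over those $\lambda$ for which $\lambda/\mu$ is a horizontal strip of size $n$.
- Induction products of Specht modules decompose as products of Schur functions do. Hence $s_\lambda\mapsto[S_\lambda^+]$ is a ring homomorphism from integral symmetric functions to $K_0(\mathcal K)$.

Fix a model with $l,m\ge2$. The space $\mathcal F=\Lambda^{\otimes l}\otimes\Lambda^{\otimes m}$ has an orthonormal basis of tensor products of Schur functions, $s_A$, indexed by states. By the concatenation formula, there is a ring homomorphism
$$\chi:K_0(\mathcal K)\to\operatorname{End}(\mathcal F),\qquad \chi[X]\,s_B=\sum_A\dim X(A,B)\,s_A.$$

There is also a homomorphism $\varphi:\mathcal U_k\to\operatorname{End}(\mathcal F)$. Let $\varphi(p_n^+)$ be the sum of the operators $p_n^\perp$ on each of the first $l$ factors and $p_n$ on each of the last $m$. Let $\varphi(p_n^-)$ be its adjoint. The relations hold because $l-m=k$.

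**Lemma 7.** *$\chi[S_\lambda^\pm]=\varphi(s_\lambda^\pm)$ for all $\lambda$.*

*Proof.* On both sides, changing the sign transposes the matrix. Since the $h_n=s_{(n)}$ generate the symmetric functions, it suffices to treat $S^+_{(n)}$.

The operator $\varphi(h_n^+)$ is
$$\sum_{r_1+\dots+r_{l+m}=n}h_{r_1}^\perp\otimes\dots\otimes h_{r_l}^\perp\otimes h_{r_{l+1}}\otimes\dots\otimes h_{r_{l+m}}.$$
By Pieri's rule, its $(A,B)$ entry is $1$ if there is a path of length $n$ from $A$ to $B$ and each partition changes by a horizontal strip. Otherwise the entry is $0$.

On the other hand, $S^+_{(n)}(A,B)$ is the space of $\mathfrak S_n$-invariants in $E^n(A,B)$. By the formula for $s$, a vector $\sum_P a_PP$ is invariant exactly when both of the following hold:

- $a_P=a_{P'}$ whenever $P$ and $P'$ differ by swapping two consecutive moves.
- $a_P=0$ whenever two consecutive moves of $P$ use adjacent boxes of one column.

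The paths from $A$ to $B$ are the linear extensions of the poset of boxes to be added or removed. Any two linear extensions are connected by swaps, so the first condition says that all $a_P$ are equal.

If all the changes are horizontal strips, the second condition is vacuous. If not, two of the boxes are adjacent in a column. They form a covering pair in the poset, so they are consecutive in some linear extension, and all $a_P$ vanish. The dimension therefore equals the matrix entry above. ∎

**Lemma 8.** *The operators $\varphi(s_\lambda^+s_\mu^-)$ are linearly independent.*

*Proof.* Let $B$ have $\alpha^1=\nu$ and $\beta^1=\eta$, with all other partitions empty. Each $\varphi(p_n^\pm)$ is the sum of an operator that lowers degree by $n$ and one that raises it by $n$. So the coefficient of $s_\varnothing$ in $\varphi(s_\lambda^+s_\mu^-)s_B$ is zero if $|\lambda|+|\mu|<|\nu|+|\eta|$.

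If $|\lambda|+|\mu|=|\nu|+|\eta|$, only the lowering operators contribute, and the coefficient is
$$\langle s_\lambda,s_\nu\rangle\langle s_\mu,s_\eta\rangle=\delta_{\lambda,\nu}\,\delta_{\mu,\eta}.$$
Given a nontrivial linear relation, take $(\nu,\eta)$ of maximal total size among its terms. Evaluating this coefficient gives a contradiction. ∎

**Proof of the theorem.** The elements $s_\lambda^+s_\mu^-$ span $\mathcal U_k$ over $\mathbb Q$. The classes $[S^+_\lambda][S^-_\mu]$ span $K_0(\mathcal K)$ over $\mathbb Z$, by Proposition 6. By Lemmas 7 and 8, $\varphi$ and $\chi$ send these two spanning families to the same linearly independent family. So both maps are injective.

Both $\varphi(\mathrm{Heis}_k)$ and $\chi(K_0(\mathcal K))$ equal the subring generated by the operators $\varphi(s_\lambda^\pm)$. Hence $\chi^{-1}\varphi$ is a ring isomorphism $\mathrm{Heis}_k\to K_0(\mathcal K)$, and it sends $s^\pm_\lambda$ to $[S_\lambda^\pm]$. The last assertion of the theorem is part of Proposition 6. ∎

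## 7. The specialized categories

The conjectures in [K] and [MS] concern the quotient $\mathcal H_k(\delta)$ in which the central bubble is set equal to a scalar $\delta\in\Bbbk$; see [B, Theorem 1.4]. For $k\ge0$ this bubble is $z_k$. The symmetry of Section 2 preserves it up to sign, so we may again assume $k\ge0$. The theorem holds for $\mathcal H_k(\delta)$, with the following changes to the proof.

Replace $Z$ by the polynomial ring $Z/(z_k-\delta)$. In each model, take the parameters generic subject to $\sum_jv_j-\sum_iu_i=\delta$. Our models have $l,m\ge2$, so still no two parameters differ by an integer.

By (12), $z_k$ acts as $\delta$ at $\varnothing$. Since $Ez_k=z_kE$ and the graph of states is connected, it acts as $\delta$ at every state. So the representation descends to $\mathcal H_k(\delta)$.

In Proposition 4, the elements $v_{b+1},\dots,v_{b+N}$ now have transcendence degree $N-1$ over $\mathbb L$. The same argument shows that $z_{k+1},\dots,z_{k+N-1}$ are algebraically independent over $\mathbb L$, which is what is needed. The rest of the proof is unchanged.
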